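\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[tmargin=30mm,bmargin=30mm,hmargin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\tors}{\mathsf{tors}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\modu}{\mathsf{mod}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\newcommand{\C}{\mathcal{C}}\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}\newcommand{\V}{\mathcal{V}}
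\newcommand{\K}{\mathcal{K}}\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}\newcommand{\PP}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\xto}{\xrightarrow}

\begin{document}
\title[Intervals of arbitrary torsion pairs]{Intervals of arbitrary torsion pairs in extriangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe every interval in the poset of torsion pairs of an extriangulated category, with no negative extensions and no condition on the endpoints.
To an interval we attach an extriangulated category, its enlarged heart, and we identify the interval with the torsion pairs in the enlarged heart that contain the cores of the endpoints.
When these cores vanish, the enlarged heart is the ordinary heart, and we recover the theorem of Adachi, Enomoto and Tsukamoto on $s$-torsion pairs.
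For Hom-finite Krull--Schmidt categories, we give a necessary and sufficient condition for their bijection with the ordinary heart to hold.
We also exhibit an interval which is not the poset of torsion pairs of any subquotient of the ambient category.
\end{abstract}
\maketitle

\section{Introduction}
Happel, Reiten and Smal{\o} \cite{HRS} showed how a torsion pair in the heart of a $t$-structure produces a new $t$-structure.
In abelian categories, Asai--Pfeifer \cite{AP} and Tattar \cite{T1} related intervals of torsion pairs to torsion pairs in a subcategory.
Both constructions follow one pattern.
Given torsion pairs $t_1=(\T_1,\F_1)$ and $t_2=(\T_2,\F_2)$ with $\T_1\subseteq\T_2$, one forms the \emph{heart} $\HH:=\T_2\cap\F_1$ and compares the interval $\tors[t_1,t_2]$ with the poset $\tors\HH$ of torsion pairs in $\HH$ by
\begin{equation}\label{classical}
(\T,\F)\mapsto(\T\cap\F_1,\T_2\cap\F),\qquad (\X,\Y)\mapsto(\T_1*\X,\Y*\F_2).
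\end{equation}
Adachi, Enomoto and Tsukamoto unified the two cases.
They equip an extriangulated category with a \emph{negative first extension} $\E^{-1}$, and call a torsion pair $(\T,\F)$ an \emph{$s$-torsion pair} if $\E^{-1}(\T,\F)=0$.

\begin{theorem}\cite[Theorem 3.9]{AET}\label{thm_AET}
If $t_1\le t_2$ are $s$-torsion pairs, then \eqref{classical} identifies the $s$-torsion pairs in $\tors[t_1,t_2]$ with the $s$-torsion pairs in $\HH$.
\end{theorem}

The strongest extension known to us is due to Chen and Lin.
They keep $\E^{-1}$, and write $(\T,\F)\preccurlyeq(\T',\F')$ if $\T\subseteq\T'$ and $\E^{-1}(\T,\F')=0$.

\begin{theorem}\cite[Theorem 3.8]{CL}\label{thm_CL}
If $t_1\preccurlyeq t_2$, then \eqref{classical} identifies the torsion pairs $t$ satisfying $t_1\preccurlyeq t\preccurlyeq t_2$ with the torsion pairs $(\X,\Y)$ in $\HH$ satisfying $\E^{-1}(\T_1,\Y)=0=\E^{-1}(\X,\F_2)$.
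\end{theorem}

This covers the whole of $\tors[t_1,t_2]$ only if $t_1$ and $t_2$ are $s$-torsion pairs.
In a triangulated category, this means that both are $t$-structures.
Intervals between co-$t$-structures were described by a different construction in \cite{PZ,AT}.

In this paper we describe the whole interval, for any two comparable torsion pairs in any extriangulated category.
For $t=(\T,\F)$, let $\T^+$ consist of the cones of inflations between objects of $\T$, and let $\F^-$ consist of the cocones of deflations between objects of $\F$.
We call $\PP_t:=\T\cap\F^-$ and $\I_t:=\F\cap\T^+$ the \emph{cores} of $t$.
The \emph{enlarged heart} of $\tors[t_1,t_2]$ is
\[
\K:=\T_2^+\cap\F_1^-.
\]
It is extension-closed for a suitable relative structure, and is therefore an extriangulated category.

\begin{theorem}[Theorem \ref{mainthm}]\label{intro_main}
Let $t_1\le t_2$ be torsion pairs in an extriangulated category.
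Then $(\T,\F)\mapsto(\T\cap\K,\F\cap\K)$ is an isomorphism of posets
\[
\tors[t_1,t_2]\cong\{(\X,\Y)\in\tors\K\mid \PP_{t_1}\subseteq\X,\ \I_{t_2}\subseteq\Y\}.
\]
Moreover, $\K=\HH$ if and only if $\PP_{t_1}=0=\I_{t_2}$, and in this case $\tors[t_1,t_2]\cong\tors\HH$.
\end{theorem}

The cores of an $s$-torsion pair vanish.
There are also torsion pairs with zero cores which are not $s$-torsion pairs for any choice of $\E^{-1}$ (Example \ref{ex_new}).
We deduce Theorems \ref{thm_AET} and \ref{thm_CL} in Remark \ref{rem_recover}.

One might hope to get rid of the condition on the cores by choosing a better heart.
This is impossible among subquotients.
The derived category of a quiver of type $A_2$ has an interval which is not isomorphic, even abstractly, to the poset of torsion pairs of any extriangulated structure on any subquotient (Proposition \ref{prop_nogo}).
It remains to ask exactly when the ordinary heart suffices.
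We answer this under the usual finiteness assumption of representation theory.

\begin{theorem}[Theorem \ref{thm_criterion}]\label{intro_criterion}
Let $t_1\le t_2$ be torsion pairs in a Hom-finite Krull--Schmidt extriangulated category $\C$.
Then \eqref{classical} gives mutually inverse bijections between $\tors[t_1,t_2]$ and $\tors\HH$ if and only if the following hold.
\begin{itemize}
\item $\C=\T_1*\HH*\F_2$.
\item Each indecomposable object of $\PP_{t_2}\setminus\T_1$ lies in $\HH$ and has no nonzero morphism to another indecomposable object of $\HH$.
\item Each indecomposable object of $\I_{t_1}\setminus\F_2$ lies in $\HH$ and has no nonzero morphism from another indecomposable object of $\HH$.
\end{itemize}
\end{theorem}

As a consequence, we obtain a converse of the Happel--Reiten--Smal{\o} bijection.
In a connected Hom-finite Krull--Schmidt triangulated category, apart from two explicit exceptions, \eqref{classical} describes both the pairs below $t$ and the pairs above $t$ only if $t$ is a $t$-structure (Corollary \ref{cor_tri}).

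Several ingredients come from earlier work.
Cores of torsion pairs in triangulated categories were studied by Zhou and Zhu \cite{ZZ}.
The shape of $\K$ resembles the subcategories in the general heart constructions of \cite{N,LN}, and relative structures are used for such hearts in \cite{MNO}.
Proposition \ref{prop_glue} adapts the gluing argument of \cite{AET,AT,CL}.

\section{Torsion pairs and their cores}
All categories are skeletally small, and subcategories are full and closed under isomorphisms.
We fix an extriangulated category $\C=(\C,\E,\mathfrak{s})$ in the sense of \cite{NP}.
We write $\X*\Y$ for the subcategory of middle terms of conflations $X\to C\to Y$ with $X\in\X$ and $Y\in\Y$.
This operation is associative.
The orthogonals $\X^\perp$ and ${}^\perp\X$ are taken with respect to $\C(-,-)$.
We use the following facts and their duals.
\begin{itemize}
\item[(F1)] \cite[Corollary 3.12]{NP} A conflation $A\to B\to C$ induces, for each $W$, an exact sequence
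\[
\C(W,A)\to\C(W,B)\to\C(W,C)\to\E(W,A)\to\E(W,B)\to\E(W,C).
\]
\item[(F2)] (Axiom (ET4)) Given conflations $A\xto{f}B\xto{f'}D$ and $B\xto{g}C\to F$, there are conflations $A\xto{gf}C\xto{h}E$ and $D\xto{d}E\to F$ with $df'=hg$.
\item[(F3)] \cite[Proposition 3.15]{NP} Given conflations $A_i\xto{x_i}B_i\to C$ for $i=1,2$, there are conflations $A_1\xto{m_1}L\xto{e_2}B_2$ and $A_2\xto{m_2}L\xto{e_1}B_1$ with $e_im_i=x_i$.
\item[(F4)] \cite[Proposition 1.20]{LN} Let $A\xto{x}B\to C$ realize $\delta$, let $a\colon A\to D$ be a morphism, and let $D\to E\to C$ realize $a_*\delta$.
Then there is a conflation $A\to D\oplus B\to E$ whose inflation has components $-a$ and $x$.
\item[(F5)] \cite[Propositions 3.16 and 3.19]{HLN} For a subcategory $\X$, the extensions $\delta$ such that $c^*\delta=0$ for all morphisms $c$ with source in $\X$ form an extriangulated structure on $\C$.
\end{itemize}
An extension-closed subcategory inherits an extriangulated structure \cite[Remark 2.18]{NP}.

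\begin{definition}
A pair $t=(\T,\F)$ of subcategories is a \emph{torsion pair} if $\C=\T*\F$, $\T={}^\perp\F$ and $\F=\T^\perp$.
A conflation $A\to C\to B$ with $A\in\T$ and $B\in\F$ is called a \emph{$t$-conflation} of $C$.
The set $\tors\C$ of torsion pairs is ordered by inclusion of the classes $\T$.
\end{definition}

Both classes are closed under extensions and retracts.
By (F1), the two morphisms of a $t$-conflation are a right $\T$-approximation and a left $\F$-approximation.
Every $s$-torsion pair is a torsion pair \cite[Proposition 3.2]{AET}.
The next lemma shows that, for weakly idempotent complete categories, our definition agrees with the one using direct summands \cite{IY,T2}.

\begin{lemma}\label{lem_closure}
If $\C(\U,\V)=0$ and $\C=\U*\V$, then $({}^\perp\V,\U^\perp)$ is a torsion pair.
Its classes consist of the retracts of objects of $\U$ and of $\V$ respectively.
\end{lemma}

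\begin{proof}
Take a conflation $U\to C\to V$ with $U\in\U$ and $V\in\V$.
If $C\in{}^\perp\V$, then the second morphism is zero, so the first is a split epimorphism by (F1).
Dually, each object of $\U^\perp$ is a retract of an object of $\V$.
Hence $\C({}^\perp\V,\U^\perp)=0$.
The assertion now follows from $\U\subseteq{}^\perp\V$ and $\V\subseteq\U^\perp$.
\end{proof}

\begin{definition}
For a torsion pair $t=(\T,\F)$, we put
\begin{align*}
\T^+&:=\{C\mid\text{there is a conflation $T'\to T\to C$ with $T,T'\in\T$}\},\\
\F^-&:=\{C\mid\text{there is a conflation $C\to F\to F'$ with $F,F'\in\F$}\}.
\end{align*}
The \emph{cores} of $t$ are $\PP_t:=\T\cap\F^-$ and $\I_t:=\F\cap\T^+$.
\end{definition}

The subcategories $\T^+\supseteq\T$ and $\F^-\supseteq\F$ are closed under finite direct sums.
The following closure property is the basis of the paper; compare the calculus of cones in \cite[Section 2]{AT}.

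\begin{lemma}\label{lem_plus}
Let $t=(\T,\F)\in\tors\C$ and let $A\to B\to C$ be a conflation.
\begin{itemize}
\item[(1)] If $A\in\T$, then $B\in\T^+$ if and only if $C\in\T^+$.
\item[(2)] If $C\in\F$, then $B\in\F^-$ if and only if $A\in\F^-$.
\end{itemize}
In particular, $\T^+=\T*\I_t$ and $\F^-=\PP_t*\F$.
\end{lemma}

\begin{proof}
By duality, it suffices to prove (1).
Let $T'\to T\to B$ be a conflation with $T,T'\in\T$.
The dual of (F2) gives conflations $E\to T\to C$ and $T'\to E\to A$.
Thus $E\in\T$ and $C\in\T^+$.
Conversely, let $T'\to T\to C$ be a conflation with $T,T'\in\T$.
Then (F3) gives conflations $A\to L\to T$ and $T'\to L\to B$.
Thus $L\in\T$ and $B\in\T^+$.
The last assertion follows by applying (1) and (2) to $t$-conflations.
\end{proof}

\begin{lemma}\label{lem_core}
Assume that $\C$ is weakly idempotent complete, and let $t=(\T,\F)\in\tors\C$.
Then the following statements and their duals hold.
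\begin{itemize}
\item[(1)] Each $P\in\PP_t$ admits a conflation $P\to0\to I$ with $I\in\I_t$.
\item[(2)] We have $\E(\T,\PP_t)=0$, and $\PP_t$ is closed under direct summands.
\item[(3)] For each conflation $A\xto{f}C\to I$ with $I\in\I_t$, there is a conflation $Q\to A\xto{f}C$ with $Q\in\PP_t$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Take a conflation $P\to F\xto{g}F'$ with $F,F'\in\F$, realizing $\delta$.
Its first morphism is zero, so $g$ is a split monomorphism.
Let $j\colon I\to F'$ be the inclusion of a complement, and realize $j^*\delta$ by $P\to N\to I$.
The dual of (F4) gives a conflation $N\to I\oplus F\to F'$ whose deflation is an isomorphism.
Hence $N=0$, and $I\in\F\cap\T^+$.

(2) A conflation $P\to0\to I$ gives $\E(-,P)\cong\C(-,I)$, which proves the first claim.
Let $P'$ be a direct summand of $P\in\PP_t$.
The composite $P'\to P\to0$ is an inflation, so there is a conflation $P'\to0\to I'$.
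Since $\C(\T,I')\cong\E(\T,P')=0$, we have $I'\in\F$, and hence $P'\in\PP_t$.

(3) Apply (F3) to the given conflation and to a conflation $Q\to0\to I$ with $Q\in\PP_t$.
We obtain conflations $A\xto{m}L\to0$ and $Q\to L\xto{e}C$ with $em=f$, and $m$ is an isomorphism.
\end{proof}

\begin{example}\label{ex_core}
(1) In a triangulated category, $\T^+=\T*\Sigma\T$ and $\F^-=\Sigma^{-1}\F*\F$.
By Lemma \ref{lem_core}, $\PP_t=\T\cap\Sigma^{-1}\F$ is the core in the sense of \cite{ZZ}, and $\I_t=\Sigma\PP_t$.
By Lemma \ref{lem_plus}, the cores vanish if and only if $\Sigma\T\subseteq\T$, that is, $t$ is a $t$-structure.

(2) In an exact category all cores vanish, because inflations are monic and deflations are epic.

(3) A negative first extension \cite[Definition 2.3]{AET} is an additive bifunctor $\E^{-1}$ which prolongs the sequence in (F1) to the left by $\E^{-1}(W,A)\to\E^{-1}(W,B)\to\E^{-1}(W,C)\to\C(W,A)$, and likewise the dual sequence.
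Let $t$ be an $s$-torsion pair, and take a conflation $P\to F\to F'$ with $P\in\T$ and $F,F'\in\F$.
The exact sequence $\E^{-1}(P,F')\to\C(P,P)\to\C(P,F)$ gives $P=0$.
Hence $\PP_t=0$, and dually $\I_t=0$.
\end{example}

\begin{example}\label{ex_new}
Let $P_1\subset P_2\subset P_3$ be the indecomposable projective modules over a linearly oriented quiver of type $A_3$.
In the bounded derived category, put $\T:=\add(P_1\oplus P_3)$ and $\F:=\add\Sigma P_2$.
Both are extension-closed, and there is no nonzero morphism from $\T$ to $\F$ or to $\Sigma\F$.
Hence $\C:=\T*\F$ is extension-closed and $(\T,\F)\in\tors\C$.
The cores vanish since $\Sigma\T\cap\F=0$.
However, the inflation of the conflation $P_3\to P_3/P_2\to\Sigma P_2$ annihilates the inclusion $P_1\to P_3$.
Thus $\E^{-1}(P_1,\Sigma P_2)\neq0$ for every negative first extension on $\C$.
\end{example}

\section{Intervals of torsion pairs}
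In this section, we fix torsion pairs $t_1=(\T_1,\F_1)\le t_2=(\T_2,\F_2)$ in $\C$.
We put $\tors[t_1,t_2]:=\{t\in\tors\C\mid t_1\le t\le t_2\}$ and $\HH:=\T_2\cap\F_1$.

\subsection{Enlarged hearts}
Let $\E'(C,A)$ consist of those $\delta\in\E(C,A)$ such that $c^*\delta=0$ for all $c\colon T\to C$ with $T\in\T_1$, and $a_*\delta=0$ for all $a\colon A\to F$ with $F\in\F_2$.
By (F5) and its dual, $\E'$ is an extriangulated structure on $\C$.
It is immediate that
\begin{equation}\label{eq_same}
\E'(C,A)=\E(C,A)\quad\text{if $A\in\T_2$ and $C\in\F_1$.}
\end{equation}

\begin{proposition}
The subcategory $\K:=\T_2^+\cap\F_1^-$ is extension-closed in $(\C,\E')$.
\end{proposition}

\begin{proof}
Let $A\to B\to C$ realize $\delta\in\E'(C,A)$, where $A,C\in\K$.
Take a $t_2$-conflation $T\xto{i}A\xto{p}F$.
Since $p_*\delta=0$, (F1) gives $\varepsilon\in\E(C,T)$ with $\delta=i_*\varepsilon$.
Realize $\varepsilon$ by $T\to B'\to C$.
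Then $B'\in\T_2^+$ by Lemma \ref{lem_plus}.
By (F4), there is a conflation $T\to A\oplus B'\to B$, so Lemma \ref{lem_plus} gives $B\in\T_2^+$.
Dually, $B\in\F_1^-$.
\end{proof}

\begin{definition}
The extriangulated category $\K=\K_{[t_1,t_2]}$, with the structure induced by $\E'$, is called the \emph{enlarged heart} of $\tors[t_1,t_2]$.
We put
\[
\tors^\circ\K:=\{(\X,\Y)\in\tors\K\mid\PP_{t_1}\subseteq\X,\ \I_{t_2}\subseteq\Y\}.
\]
\end{definition}

Note that $\HH\subseteq\K$, $\PP_{t_1}=\T_1\cap\K$ and $\I_{t_2}=\F_2\cap\K$.
We can now state our main result.

\begin{theorem}\label{mainthm}
Let $t_1\le t_2$ be torsion pairs in an extriangulated category $\C$.
\begin{itemize}
\item[(1)] There are mutually inverse isomorphisms of posets
\[
\tors[t_1,t_2]\ \underset{\Psi}{\overset{\Phi}{\rightleftarrows}}\ \tors^\circ\K,
\]
where $\Phi(\T,\F):=(\T\cap\K,\F\cap\K)$ and $\Psi(\X,\Y):=(\T_2\cap{}^\perp\Y,\F_1\cap\X^\perp)$.
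The two classes of $\Psi(\X,\Y)$ consist of the retracts of objects of $\T_1*\X$ and of $\Y*\F_2$ respectively.
\item[(2)] The following are equivalent:
\textup{(a)} $\PP_{t_1}=0=\I_{t_2}$; \textup{(b)} $\K=\HH$; \textup{(c)} $\tors^\circ\K=\tors\K$.
If they hold, then $\K$ carries the usual structure of $\HH$, and $\Phi\colon\tors[t_1,t_2]\to\tors\HH$ is an isomorphism which preserves ordinary hearts.
\item[(3)] If $\C$ is weakly idempotent complete, then $\Phi$ preserves enlarged hearts.
That is, $\K_{[t,t']}=\K_{[\Phi(t),\Phi(t')]}$ as extriangulated categories whenever $t_1\le t\le t'\le t_2$.
\end{itemize}
\end{theorem}

We first isolate the gluing step, since we will apply it to both $\K$ and $\HH$.
Let $\M$ be a subcategory of $\C$ containing $0$.
A torsion pair $(\T,\F)$ \emph{restricts to $\M$} if $\M\subseteq(\T\cap\M)*(\F\cap\M)$.
A pair $(\X,\Y)$ is \emph{admissible in $\M$} if
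\[
\X=\M\cap{}^\perp\Y\subseteq\T_2,\qquad \Y=\M\cap\X^\perp\subseteq\F_1,\qquad \M\subseteq\X*\Y.
\]
By \eqref{eq_same}, it does not matter whether the last product is formed with $\E$ or with $\E'$.

\begin{proposition}\label{prop_glue}
Assume that $\C=\T_1*\M*\F_2$.
Then $(\T,\F)\mapsto(\T\cap\M,\F\cap\M)$ is an isomorphism from the poset of those $t\in\tors[t_1,t_2]$ which restrict to $\M$ onto the poset of admissible pairs in $\M$.
Its inverse is given by the formula for $\Psi$, and the classes of $\Psi(\X,\Y)$ consist of the retracts of objects of $\T_1*\X$ and of $\Y*\F_2$.
\end{proposition}

\begin{proof}
Let $(\X,\Y)$ be admissible.
There is no nonzero morphism from $\T_1$ or $\X$ to $\Y$ or $\F_2$, so $\C(\T_1*\X,\Y*\F_2)=0$.
Moreover, $\C=\T_1*\M*\F_2\subseteq(\T_1*\X)*(\Y*\F_2)$.
Since ${}^\perp(\Y*\F_2)=\T_2\cap{}^\perp\Y$ and $(\T_1*\X)^\perp=\F_1\cap\X^\perp$, Lemma \ref{lem_closure} shows that $\Psi(\X,\Y)$ is a torsion pair of the stated form.
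It lies in $\tors[t_1,t_2]$.
Its classes meet $\M$ in $\X$ and $\Y$, so it restricts to $\M$.

Conversely, suppose that $(\T,\F)\in\tors[t_1,t_2]$ restricts to $\M$, and put $\X:=\T\cap\M$ and $\Y:=\F\cap\M$.
As in Lemma \ref{lem_closure}, an object of $\M\cap{}^\perp\Y$ is a retract of an object of $\X$, and hence lies in $\X$.
Together with the dual statement, this shows that $(\X,\Y)$ is admissible.
We have $\T\subseteq\T_2\cap{}^\perp\Y$ and $\F\subseteq\F_1\cap\X^\perp$.
Since $(\T,\F)$ and $\Psi(\X,\Y)$ are both torsion pairs, they coincide.
Both maps clearly preserve the order.
\end{proof}

The enlarged heart is useful because every torsion pair in the interval restricts to it.

\begin{proposition}\label{prop_restrict}
Let $t\in\tors[t_1,t_2]$.
The end terms of every $t$-conflation of an object of $\K$ lie in $\K$.
Moreover, $\C=\T_1*\K*\F_2$.
\end{proposition}

\begin{proof}
Let $A\to K\to B$ be a $t$-conflation with $K\in\K$.
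Then $A\in\T_2$ and $B\in\F_1$.
Lemma \ref{lem_plus}(1) for $t_2$ gives $B\in\T_2^+$, and Lemma \ref{lem_plus}(2) for $t_1$ gives $A\in\F_1^-$.
Thus $A,B\in\K$.

If $A\to C\to B$ is a $t_1$-conflation with $C\in\T_2$, then $B\in\T_2^+\cap\F_1\subseteq\K$.
Hence $\T_2\subseteq\T_1*\K$, and the second assertion follows from $\C=\T_2*\F_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
(1) By Propositions \ref{prop_glue} and \ref{prop_restrict}, $\Phi$ and $\Psi$ identify $\tors[t_1,t_2]$ with the admissible pairs in $\K$.
By \eqref{eq_same}, these are the pairs $(\X,\Y)\in\tors\K$ with $\X\subseteq\T_2$ and $\Y\subseteq\F_1$.
Now $\Phi(t_1)=(\PP_{t_1},\F_1\cap\K)$ and $\Phi(t_2)=(\T_2\cap\K,\I_{t_2})$ are torsion pairs in $\K$.
Therefore $\Y\subseteq\F_1$ is equivalent to $\PP_{t_1}\subseteq\X$, and $\X\subseteq\T_2$ is equivalent to $\I_{t_2}\subseteq\Y$.

(2) Lemma \ref{lem_plus} gives (a)$\Rightarrow$(b).
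The converse follows from $\PP_{t_1}=\T_1\cap\K$ and $\I_{t_2}=\F_2\cap\K$.
The implication (a)$\Rightarrow$(c) is trivial, and its converse follows from $(0,\K),(\K,0)\in\tors\K$.
Under these conditions, $\E'=\E$ on $\HH$ by \eqref{eq_same}.
Finally, $(\T'\cap\HH)\cap(\F\cap\HH)=\T'\cap\F$ for all $(\T,\F)\le(\T',\F')$ in the interval.

(3) Write $t=(\T,\F)$ and $t'=(\T',\F')$.
Conflations in $\K$ are conflations in $\C$, so
\[
\K_{[\Phi(t),\Phi(t')]}\subseteq\K_{[t,t']}\subseteq\K.
\]
Let $K\in\K_{[t,t']}$ and take a $t'$-conflation $A\xto{f}K\to I$.
Then $A\in\T'\cap\K$ by Proposition \ref{prop_restrict}, and $I\in\I_{t'}$ by Lemma \ref{lem_plus}.
Lemma \ref{lem_core}(3) gives a conflation $Q\to A\xto{f}K$ with $Q\in\PP_{t'}\subseteq\T'\cap\K$.
It is an $\E'$-conflation, because $\C(Q,\F_2)=0$ and every morphism from $\T_1$ to $K$ factors through $f$.
Hence $K$ lies in $(\T'\cap\K)^+$, formed in $\K$.
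Together with the dual statement, this gives $K\in\K_{[\Phi(t),\Phi(t')]}$.

It remains to compare the extensions.
Each $C\in\K$ has a right $\T$-approximation with source in $\T\cap\K$.
Thus $\delta\in\E(C,A)$ is annihilated by all morphisms from $\T$ if and only if it is annihilated by all morphisms from $\T\cap\K$.
In this case, it is annihilated by all morphisms from $\T_1$.
The dual statement holds for $\F'$, so the two structures coincide.
\end{proof}

\begin{remark}\label{rem_recover}
Assume that $\C$ has a negative first extension, and let $(\T,\F)\preccurlyeq(\T',\F')$.
For a conflation $A\to B\to C$ with $A\in\T$ and $B\in\T'$, the exact sequence $\E^{-1}(A,\F')\to\C(C,\F')\to\C(B,\F')$ gives $C\in\T'$.
Dually, $B\in\F$ and $C\in\F'$ imply $A\in\F$.
In particular, $\T'=\T*(\T'\cap\F)$ and $\F=(\T'\cap\F)*\F'$.

Suppose that $t_1\preccurlyeq t_2$.
Then $\C=\T_1*\HH*\F_2$.
Each $t$ with $t_1\preccurlyeq t\preccurlyeq t_2$ restricts to $\HH$, and equals $(\T_1*\X,\Y*\F_2)$ for its restriction $(\X,\Y)$.
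Since $\E^{-1}$ is additive and half exact, a pair $(\X,\Y)\in\tors\HH$ satisfies $t_1\preccurlyeq\Psi(\X,\Y)\preccurlyeq t_2$ if and only if $\E^{-1}(\T_1,\Y)=0=\E^{-1}(\X,\F_2)$.
Thus Proposition \ref{prop_glue} for $\M=\HH$ gives Theorem \ref{thm_CL}.

If $t_1$ and $t_2$ are $s$-torsion pairs, then Theorem \ref{mainthm}(2) applies by Example \ref{ex_core}(3), and every $t$ in the interval satisfies $t_1\preccurlyeq t\preccurlyeq t_2$.
By half exactness again, $t$ is an $s$-torsion pair if and only if $\Phi(t)$ is.
This gives Theorem \ref{thm_AET}.
\end{remark}

\begin{remark}
Let $\C$ be triangulated, and let $t_1,t_2$ be co-$t$-structures, that is, $\T_i\subseteq\Sigma\T_i$.
Then $\K=\Sigma\T_2\cap\Sigma^{-1}\F_1$ and $\Phi(\T,\F)=(\T\cap\Sigma^{-1}\F_1,\F\cap\Sigma\T_2)$.
After shifting the first entry, this is the cotorsion pair in $\Sigma\T_2\cap\F_1$ used in \cite{PZ,AT}.
So the maps for $t$-structures and for co-$t$-structures are both instances of $\Phi$.
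\end{remark}

\subsection{When the ordinary heart suffices}
In this subsection, $\C$ is Hom-finite over a field $k$ and Krull--Schmidt.
We call $\tors[t_1,t_2]$ \emph{classical} if \eqref{classical} defines mutually inverse bijections between $\tors[t_1,t_2]$ and $\tors\HH$.
An indecomposable object $P\in\HH$ is a \emph{sink} of $\HH$ if $\C(P,M)=0$ for every indecomposable $M\in\HH$ with $M\not\cong P$.
\emph{Sources} are defined dually.

\begin{theorem}\label{thm_criterion}
The interval $\tors[t_1,t_2]$ is classical if and only if the following conditions hold.
\begin{itemize}
\item[(H1)] $\C=\T_1*\HH*\F_2$.
\item[(H2)] Every indecomposable object of $\PP_{t_2}$ lies in $\T_1$ or is a sink of $\HH$.
\item[(H3)] Every indecomposable object of $\I_{t_1}$ lies in $\F_2$ or is a source of $\HH$.
\end{itemize}
\end{theorem}

A $t$-conflation $A\xto{f}C\xto{g}B$ is \emph{minimal} if $f$ is right minimal and $g$ is left minimal.
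Part (2) of the next lemma is modelled on \cite[Proposition 2.1]{IY}.

\begin{lemma}\label{lem_min}
Let $t=(\T,\F)\in\tors\C$.
Then the following statements and their duals hold.
\begin{itemize}
\item[(1)] Every object has a minimal $t$-conflation.
Its end terms are direct summands of the end terms of any other $t$-conflation of that object.
\item[(2)] If $\X\subseteq\F$ is closed under direct summands, then so is $\T*\X$.
\item[(3)] If $A\xto{f}C\to I$ is a minimal $t$-conflation with $C\in\T^+$, then there is a conflation $Q\xto{h}A\xto{f}C$ with $Q\in\PP_t$ and $h$ radical.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Choose a $t$-conflation $A\xto{f}C\xto{g}B$ for which $A\oplus B$ has the fewest indecomposable summands.
Suppose that $A=A_0\oplus A_1$ with $A_1\ne0$ and $f|_{A_1}=0$.
Applying (F2) to $A_0\to A\to A_1$ and the chosen conflation, we get conflations $A_0\to C\to B_0$ and $A_1\xto{d}B_0\to B$.
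The commutativity in (F2) gives $d=0$, so $B_0$ is a direct summand of $B$.
This contradicts our choice.
Hence $f$ is right minimal, and dually $g$ is left minimal.
The second claim is the standard property of minimal approximations.

(2) Let $C\oplus C'\in\T*\X$.
Then $C\oplus C'$ has a left $\F$-approximation with target $X\in\X$.
The third term of the minimal $t$-conflation of $C$ is therefore a direct summand of $X$.

(3) The conflation exists by Lemmas \ref{lem_plus} and \ref{lem_core}(3).
Since $fh=0$ and $f$ is right minimal, $h$ is radical.
\end{proof}

We first show that the conditions are necessary.
To do so, we test the interval on a torsion pair built from one object of the core.

\begin{proposition}\label{prop_nec}
A classical interval satisfies \textup{(H1)}, \textup{(H2)} and \textup{(H3)}.
\end{proposition}

\begin{proof}
The pair $(\T_1*\HH,\F_2)$ attached to $(\HH,0)$ is a torsion pair, which gives (H1).
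By duality, it remains to prove (H2).
Let $P\in\PP_{t_2}$ be indecomposable with $P\notin\T_1$, and put $\V:=\F_1\cap P^\perp$.

Let $B\in\F_1$, and take a right $\add P$-approximation $a\colon P'\to B$.
By Lemma \ref{lem_core}, there is a conflation $P'\to0\to I$ with $I\in\F_2$.
By (F4), we obtain conflations $B\to N\to I$ and $P'\xto{-a}B\to N$.
The first shows that $N\in\F_1$.
The second shows that $\C(P,N)=0$, since $\E(P,P')=0$.
Thus $\F_1\subseteq\add P*\V$, and so $\C=(\T_1*\add P)*\V$.
By Lemma \ref{lem_closure}, the direct summands of objects of $\T_1*\add P$ form the torsion class $\T$ of some $t\in\tors[t_1,t_2]$.
Since $P\in\T$, we have $t\ne t_1$.

Let $N\in\T\cap\HH$.
There are a conflation $A\to Z\to P'$ with $A\in\T_1$ and $P'\in\add P$, and a split epimorphism $Z\to N$.
The latter vanishes on $A$, so it factors through $P'$.
Hence $N\in\add P$.
As the interval is classical and $t\neq t_1$, the class $\T\cap\HH$ is a nonzero torsion class in $\HH$.
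Therefore $P\in\HH$ and $\T\cap\HH=\add P$.

Each $M\in\HH$ thus admits a conflation $P'\to M\to Y$ with $P'\in\add P$ and $Y\in\HH\cap P^\perp$.
It splits because $\E(\T_2,\PP_{t_2})=0$.
So an indecomposable $M\not\cong P$ lies in $P^\perp$, that is, $P$ is a sink of $\HH$.
\end{proof}

\begin{proposition}\label{prop_suf}
If \textup{(H1)}, \textup{(H2)} and \textup{(H3)} hold, then every $t\in\tors[t_1,t_2]$ restricts to $\HH$.
\end{proposition}

\begin{proof}
By (H1) and Lemmas \ref{lem_closure} and \ref{lem_min}(2), we have $\T_2=\T_1*\HH$ and $\F_1=\HH*\F_2$.
Hence the minimal $t_1$-conflation of an object of $\T_2$ ends in $\HH$, and the minimal $t_2$-conflation of an object of $\F_1$ starts in $\HH$.

Write $t=(\T,\F)$.
Let $M\in\HH$, and let $A\xto{f}M\to B$ be its minimal $t$-conflation.
Then $A\in\T_2\cap\F_1^-$ and $B\in\T_2^+\cap\F_1$.
The hypotheses are self-dual, so it suffices to prove that $B\in\T_2$.

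\emph{Step 1.}
Let $A_1\to A\xto{\pi}\bar A$ be the minimal $t_1$-conflation of $A$, so that $\bar A\in\HH$.
We claim that $\bar A\in\T$.
The dual of Lemma \ref{lem_min}(3) gives a conflation $A\xto{\pi}\bar A\xto{w}J$ with $J\in\I_{t_1}$ and $w$ radical.
Let $N$ be an indecomposable summand of $\bar A$, and let $F\in\F$.
Since $\C(A,F)=0$, every morphism $N\to F$ factors through $w|_N$.
By (H3), a nonzero component of $w|_N$ has target isomorphic to $N$, and it is radical.
Thus $\C(N,F)=\C(N,F)\cdot\rad\End(N)$.
The radical is nilpotent, so $\C(N,F)=0$.
This proves the claim.

\emph{Step 2.}
Let $X\xto{x}B\to I$ be the minimal $t_2$-conflation of $B$, so that $X\in\HH$.
Lemma \ref{lem_min}(3) gives a conflation $Q\xto{h}X\xto{x}B$ with $Q\in\PP_{t_2}$ and $h$ radical.
By (F3), there are conflations
\[
A\xto{m}L\xto{e}X,\qquad Q\xto{m'}L\xto{e'}M
\]
with $e'm=f$ and $em'=h$.
The second splits, since $\E(M,Q)=0$.
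Choose $r$ with $rm'=1_Q$, and put $u:=rm\colon A\to Q$.
If $s\colon W\to Q$ satisfies $hs=0$, then $m's=ms'$ for some $s'\colon W\to A$, and we have
\begin{equation}\label{eq_lift}
us'=s,\qquad fs'=0.
\end{equation}

\emph{Step 3.}
We show that $Q=0$, which gives $B\cong X\in\T_2$.
Suppose that $P$ is an indecomposable summand of $Q$, with inclusion $i$ and projection $p$.
If $hi=0$, then \eqref{eq_lift} for $s=i$ gives a split monomorphism $s'\colon P\to A$ with $fs'=0$.
This contradicts the minimality of $f$, so $hi\ne0$.

Since $X\in\F_1$, it follows that $P\notin\T_1$.
By (H2), $P$ is a sink of $\HH$.
Hence $P$ is a direct summand of $X$, and each nonzero component of $hi$ is a radical endomorphism of $P$.
Choose $0\ne\sigma\in\End(P)$ with $\rad\End(P)\cdot\sigma=0$.
Then $hi\sigma=0$, and \eqref{eq_lift} gives $s'\colon P\to A$ with $pus'=\sigma\neq0$.
As $P\in\F_1$, the morphism $pu$ factors through $\pi$.
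Thus $\pi s'\colon P\to\bar A$ is nonzero, and the sink $P$ is a direct summand of $\bar A$.
By Step 1, $P\in\T$, so $\C(P,B)=0$.
Then $x$ vanishes on the summand $P$ of $X$, which contradicts the minimality of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_criterion}]
Necessity is Proposition \ref{prop_nec}.
For sufficiency, note that the admissible pairs in $\HH$ are exactly its torsion pairs.
Propositions \ref{prop_glue} and \ref{prop_suf} then give $\tors[t_1,t_2]\cong\tors\HH$.
By Lemma \ref{lem_min}(2) and its dual, the inverse sends $(\X,\Y)$ to $(\T_1*\X,\Y*\F_2)$.
\end{proof}

We apply the criterion to a triangulated category $\D$.
We call $\D$ \emph{connected} if its indecomposable objects cannot be divided into two nonempty shift-stable classes with no nonzero morphism between them.
We call $\D$ \emph{semisimple} if every nonzero morphism between indecomposable objects is invertible.

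\begin{corollary}\label{cor_tri}
Let $\D$ be a connected Hom-finite Krull--Schmidt triangulated category, and let $t=(\T,\F)\in\tors\D$.
Then $\tors[(0,\D),t]$ and $\tors[t,(\D,0)]$ are both classical if and only if one of the following holds.
\begin{itemize}
\item[(1)] $t$ is a $t$-structure.
\item[(2)] $t=(\add P,\add\Sigma P)$ for an indecomposable object $P$, which is then cluster tilting.
\item[(3)] $\D$ is semisimple.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{thm_criterion}, both intervals are classical if and only if, for each indecomposable $P\in\T\cap\Sigma^{-1}\F$, the object $P$ is a sink of $\T$ and $\Sigma P$ is a source of $\F$.
This holds in each of the three cases.

Conversely, assume that it holds and that $t$ is not a $t$-structure.
By Example \ref{ex_core}(1), we can choose such an object $P$.
Let $\cS$ be the class of indecomposable objects of $\add P*\add\Sigma P$.
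An indecomposable object $M$ lies in a triangle
\[
P_0\oplus T\to M\to\Sigma P_1\oplus F\to\Sigma P_0\oplus\Sigma T,
\]
where $P_0,P_1\in\add P$, the object $T\in\T$ has no summand $P$, and $F\in\F$ has no summand $\Sigma P$.
Since $\D(P,T)=0=\D(F,\Sigma P)$, the last morphism is diagonal.
So either $M\in\cS$, or $M$ is an extension of $F$ by $T$.
It follows that
\begin{equation}\label{eq_S}
M\in\cS\quad\text{whenever}\quad\D(P,M)\ne0\ \text{ or }\ \D(M,\Sigma P)\ne0.
\end{equation}

Suppose that $\End(P)$ is a division ring.
Then $\cS$ consists of $P$ and $\Sigma P$.
By \eqref{eq_S} and $\D(P,\Sigma P)=0$, there is no nonzero morphism in either direction between a shift of $P$ and an indecomposable object not isomorphic to it.
Connectedness gives (3).

Now let $x$ be a nonzero radical endomorphism of $P$, with cone $C$.
Then $\D(P,C)\cong\End(P)/x\End(P)$.
Hence $C$ has an indecomposable summand $M$ with $0<\dim\D(P,M)<\dim\End(P)$.
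Thus $M\in\cS$, and $M$ is isomorphic to neither $P$ nor $\Sigma P$.

Each $N\in\cS$ with $N\not\cong P$ is the cone of a radical morphism $h\colon P_1\to P_0$ in $\add P$ with $P_1\ne0$.
The map $\D(P,h)$ annihilates the socle of $\D(P,P_1)$.
So $\D(P,\Sigma^{-1}N)\ne0$, and $\Sigma^{-1}N\in\cS$.
Dually, $\Sigma N\in\cS$ for each $N\in\cS$ with $N\not\cong\Sigma P$.

Taking $N=M$ and then $N=\Sigma^{-1}M$, we obtain $\D(P,\Sigma^{-2}M)\neq0$.
Hence $\D(P,\Sigma^{-1}P)\ne0$ or $\D(P,\Sigma^{-2}P)\ne0$.
In the first case, $\Sigma^{-1}P\in\cS$ by \eqref{eq_S}.
In the second case, $\Sigma^{-2}P\in\cS$ and $\Sigma^{-2}P\not\cong\Sigma P$, so again $\Sigma^{-1}P\in\cS$.
Therefore $\Sigma^{-1}\cS\subseteq\cS$, and dually $\Sigma\cS\subseteq\cS$.

By \eqref{eq_S}, the indecomposable objects outside $\cS$ are orthogonal on both sides to all shifts of $P$, and hence to $\cS$.
Connectedness gives $\D=\add P*\add\Sigma P$, and (2) follows from Lemma \ref{lem_closure}.
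\end{proof}

\subsection{Example: the derived category of type $A_2$}
Let $\D$ be the bounded derived category of $\modu kQ$, where $Q$ is a quiver of type $A_2$.
Its indecomposable objects can be labelled $M_i$ for $i\in\mathbb{Z}$, in such a way that $\D(M_i,M_j)$ is $k$ for $j\in\{i,i+1\}$ and is zero otherwise.
There are triangles
\[
M_i\to M_{i+1}\to M_{i+2}\to M_{i+3}=\Sigma M_i,
\]
and $\modu kQ=\add(M_1\oplus M_2\oplus M_3)$.

For $S\subseteq\{1,2,3\}$, put $\T_S:=\add\{M_i\mid i\in S\}$.
Then $M_j\in\T_S^\perp$ if and only if $j,j-1\notin S$.
The triangles above show that $\T_S$ is a torsion class for $S\ne\{1,3\}$, whereas $\T_{\{1,3\}}$ is not extension-closed.
Let $t_1:=(0,\D)$, and let $t_2$ be the torsion pair with $\T_2=\modu kQ$.
Then $\tors[t_1,t_2]$ has seven elements, and its longest chains have four elements.

The ordinary heart $\HH=\modu kQ$ has only five torsion pairs.
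Accordingly, (H2) fails: we have $\PP_{t_2}=\add(M_2\oplus M_3)$, and $M_2$ is not a sink of $\HH$.
The enlarged heart is $\K=\add(M_1\oplus\cdots\oplus M_6)$, and $\I_{t_2}=\add(M_5\oplus M_6)$.
Theorem \ref{mainthm} identifies the interval with the pairs $(\X,\Y)\in\tors\K$ such that $M_5,M_6\in\Y$.

We finish by showing that some condition of this kind is unavoidable.

\begin{proposition}\label{prop_nogo}
Let $\D'$ be an additive subcategory of $\D$ closed under direct summands, and let $\mathcal{J}$ be an ideal of $\D'$.
For no extriangulated structure on $\D'/\mathcal{J}$ is the poset $\tors(\D'/\mathcal{J})$ isomorphic to $\tors[t_1,t_2]$.
\end{proposition}

\begin{proof}
Let $S$ be the set of indices $i$ such that $M_i$ lies in $\D'$ and is nonzero in $\D'/\mathcal{J}$.
Every object of $\D'/\mathcal{J}$ is a direct sum of such $M_i$, so a torsion class is determined by a subset of $S$.
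Split sequences are conflations for every extriangulated structure.
Hence $\{i\in S\mid i>m\}$ gives a torsion class for each $m\in\mathbb{Z}$.
If $|S|\ge4$, we obtain a chain with at least five elements, which $\tors[t_1,t_2]$ does not have.

Let $|S|\le3$.
If there is no nonzero morphism between distinct $M_i$ in $\D'/\mathcal{J}$, then there are exactly $2^{|S|}$ torsion pairs.
Otherwise, take the largest $i$ admitting a nonzero morphism $M_i\to M_{i+1}$ in $\D'/\mathcal{J}$.
If a torsion pair $(\T,\F)$ has $M_i\in\T$, then $M_{i+1}\notin\F$, and so $M_{i+1}\in{}^\perp\F=\T$ by the maximality of $i$.
Thus there are at most $\frac34\cdot2^{|S|}\le6$ torsion pairs.
In neither case is their number seven.
\end{proof}

\end{document}
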